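# Nearly Optimal Coresets for Clustering in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coreset is a small reweighted subset of a data set that preserves the clustering cost of every choice of $k$ centers up to a factor $1\pm\epsilon$. For $k$-median in the shortest-path metric of a planar graph, the best known bounds on its size were $\tilde O(k/\epsilon^2)$ and $\Omega(k/\epsilon)$. We show that the optimal size is $\tilde\Theta(k/\epsilon)$. For $k$-means we show that it is $\tilde\Theta(\min\{k^{3/2}/\epsilon,\ k/\epsilon^2\})$. In both cases trees are already as hard as general planar graphs. The construction rates terms by importance, as Rafiey and Yoshida did for sums of submodular functions, and makes random choices that are correlated according to the structure of planar distances.

## 1 Introduction

Center-based clustering is a basic task in data analysis and operations research, and its distances often come from a network. Formally, let $G=(V,E)$ be a connected graph with positive edge lengths and shortest-path metric $d$. Let $P\subseteq V$ be a set of *points* with weights $w_p>0$. The cost of a set $C\subseteq V$ of *centers* is
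$$F(C)=\sum_{p\in P}f_p(C),\qquad f_p(C)=w_p\,d(p,C)^z .$$
Minimizing $F$ over sets of at most $k$ centers is the *$k$-median* problem for $z=1$ and the *$k$-means* problem for $z=2$.

**Example 1.1 (Depots in a road network).** Let $G$ be a road map, modeled as a planar graph, and let $w_p$ be the demand at $p$. For $z=1$, $F(C)$ is the total distance traveled when depots are opened at $C$. A planner may need to compare many sets $C$ under changing constraints.

When $P$ is large, one would like to replace $F$ by a reweighted sum of a few of its terms, called a *coreset*. Planar graphs are known to admit coresets whose size depends only on $k$ and the accuracy $\epsilon$. However, a factor of $1/\epsilon$ has remained between the upper and lower bounds for $k$-median. In this paper we determine the optimal size for both objectives up to polylogarithmic factors.

### 1.1 Our contributions

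**$k$-median.** The quadratic dependence on $1/\epsilon$ that comes with independent sampling is unnecessary in planar graphs.

**Theorem 1.2.** *Let $k\ge1$ and $\epsilon\in(0,1/2)$. Every weighted point set in an edge-weighted planar graph has an $\epsilon$-coreset for $k$-median of size*
$$O\Big(\frac k\epsilon\,\log^{O(1)}\frac k\epsilon\Big).$$

**$k$-means.** For squared distances the answer has two regimes.

**Theorem 1.3.** *In the same setting there is an $\epsilon$-coreset for $k$-means of size*
$$O\Big(\min\Big\{\frac{k^{3/2}}\epsilon,\ \frac k{\epsilon^2}\Big\}\log^{O(1)}\frac k\epsilon\Big).$$

**Remark 1.4 (Tightness).** Up to the logarithmic factors, both bounds are optimal for all $k$ and $\epsilon$, even on trees (Theorem 5.1). The theorems concern size only. One step uses the minimax theorem, and we do not claim a polynomial running time.

**Method.** Rafiey and Yoshida [RY22] rate each term of a sum by the largest share of the total that it can contribute. They bound the sum of these importances independently of the number of terms, reweight the unimportant terms at random without bias, and take a union bound over all queries.

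We also use importances, to decide which weights may change, but our random change is a discrepancy step, orthogonal to a subspace that nearly contains every cost vector. The main work is to find that subspace. We show that the distance profiles of points to a planar separator pack like a two-dimensional set. A leave-one-out argument then turns the packing bound into a linear approximation.

### 1.2 Related work

Importance sampling for clustering is due to Langberg and Schulman [LS10] and Feldman and Langberg [FL11]. The results of [RY22] cover the maximization version of facility location. They do not apply to the costs $f_p$ above, which are supermodular.

Baker et al. [BBH+20] studied graphs of bounded treewidth and proved a lower bound of $\Omega(k/\epsilon)$ for $k$-median. For planar graphs, the upper bound $\tilde O(k^2/\epsilon^4)$ [BJKW21] was followed by $\tilde O(k/\epsilon^6)$ [CSS21]. The closest result to ours is the bound $\tilde O(k/\epsilon^2)$ for $k$-median of Cohen-Addad et al. [CDR+25]. A factor $\epsilon^{-2}$ is necessary in general metrics and in high dimension [CLSS22]; see [HLW24, HHLX26] for sharper bounds there. Reducing a set by discrepancy methods goes back to [MWW93]. Subquadratic bounds for a single Euclidean center appear in [HHHW23, AS24].

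Li and Parter [LP19] showed that an unweighted planar graph has $O(s^3)$ distance patterns to a face of length $s$. A quadratic bound was conjectured in [MWW22], and we understand that Fredslund-Hansen, Mozes and Weimann recently proved it. Our Lemma 4.1 is an approximate, weighted counterpart. Its counting step adapts the known bound for weakly separated sets [LZ98, Sco05], and its volume step follows Welzl's argument for arrangements [Wel92]. Lemma 4.3 uses the leave-one-out idea of [HLW94].

## 2 Preliminaries

Throughout, $z\in\{1,2\}$. In Sections 3 and 4, $m$ is the current number of points and $\tilde O$ hides a fixed power of $\log m$. We write $\operatorname{dist}(v,L)$ for the Euclidean distance from a vector to a subspace.

**Definition 2.1 ($\epsilon$-coreset).** A vector $w'\in\mathbb R_{\ge0}^P$ is an *$\epsilon$-coreset* if $F'(C)=\sum_p w'_p\,d(p,C)^z$ satisfies $|F'(C)-F(C)|\le\epsilon F(C)$ whenever $1\le|C|\le k$. Its *size* is its number of nonzero entries.

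**Planar graphs.** A *geodesic* is a shortest path, and $B(x,r)$ is a closed ball. For the upper bounds we assume that lengths are rational and geodesics are unique. This can be arranged by changing each length by a factor $1\pm\epsilon/100$. Two geodesics then intersect in a subpath, if at all.

Ties between nearest vertices are broken by a fixed order. A center *serves* $p$ if it is the nearest center to $p$. Given a set of sites, the Voronoi cell $\operatorname{Vor}(a)$ consists of the vertices whose nearest site is $a$. It contains the geodesic from each of its vertices to $a$.

**Theorem 2.2 ([LT79, Tho04]).** *Given a planar graph with nonnegative vertex weights and a rooted spanning tree, there are three root paths whose removal leaves components of at most half the total weight each.*

**Set families.** The distance between two sets is the size of their symmetric difference. The *graph* of a family joins members at distance one. By Sauer's lemma, a family of VC-dimension at most $q$ on $N$ elements has at most $\sum_{i\le q}\binom Ni$ members. It is *maximum of dimension $q$* if equality holds.

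**Theorem 2.3 ([HLW94, GW94]).** *The graph of a family $\mathcal A$ of VC-dimension at most $q$ has at most $q|\mathcal A|$ edges. If $\mathcal A$ is maximum of dimension $q\ge1$, then its graph is connected, and for every element $x$ the family $\{S: x\notin S,\ S\in\mathcal A,\ S\cup\{x\}\in\mathcal A\}$ is maximum of dimension $q-1$ on the other elements.*

A family of subsets of $[N]=\{1,\dots,N\}$ is *chord separated* if there are no members $S,T$ and cyclically ordered elements $a,b,c,e$ with $a,c\in S\setminus T$ and $b,e\in T\setminus S$. Such a family has VC-dimension at most 3.

**Theorem 2.4 (Galashin [Gal18]).** *Every inclusion-maximal chord separated family on $[N]$ has $\sum_{i\le3}\binom Ni$ members.*

**Concentration bound.** We use Gaussian concentration in its standard form.

**Theorem 2.5.** *If $g\sim N(0,\sigma^2I)$ and $h$ is $K$-Lipschitz, then $\Pr[|h(g)-\mathbb Eh(g)|>tK]\le2\exp(-t^2/2\sigma^2)$.*

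## 3 Constructing a coreset

We describe a round that removes a constant fraction of the points, and then repeat it. Assume $m=|P|\ge2^{14}k$ and put $n=m/k$.

For $\phi>0$, define radii in the manner of Mettu and Plaxton [MP03], and use them to define the *importance* $s_p$ of a point:
$$\rho(x)=\min\{r>0: r^z\,w(B(x,r))\ge\phi\},\qquad s_p=w_p\,\rho(p)^z/\phi .$$
The function $\rho$ is 1-Lipschitz, because $B(x,r)\subseteq B(y,r+d(x,y))$.

**Lemma 3.1.** *There is a $\phi$ such that $\sum_ps_p\le64k$ and such that, whenever $|C|\le k$, we have $F(C)\ge k\phi$ and $f_p(C)/F(C)\le4s_p$.*

*Proof.* Fix $C$. If $d(p,c)<\rho(p)/4$ for a center $c$, then $\rho(p)<4\rho(c)/3$ and $p\in B(c,\rho(c)/3)$. For each $c$, such points therefore contribute at most $4^z$ to $\sum_p s_p$. Every other point has $s_p\le4^zf_p(C)/\phi$. Hence
$$\sum_ps_p\le16\,(k+F(C)/\phi).$$
The left side equals $1$ for large $\phi$ and $m$ for small $\phi$, and it at most doubles when $\phi$ is halved. Choose $\phi$ so that it lies in $[32k,64k]$. Then $F(C)\ge k\phi$.

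If $d(p,C)\le2\rho(p)$, then $f_p(C)\le4s_p\phi\le 4s_pF(C)$. Otherwise the ball $B(p,\rho(p))$ alone costs at least $(d(p,C)/2)^z\phi/\rho(p)^z$, which gives the same bound. ∎

Fix this $\phi$, and let $X=\{p:s_p\le128/n\}$ be the set of unimportant points. By Markov's inequality, $|X|\ge m/2$. For $|C|\le k$ put
$$\lambda=\lambda(C)=F(C)/\phi\ge k,\qquad v_C=(f_p(C)/\phi)_{p\in X}.$$
The following lemma is proved in Section 4.

**Lemma 3.2.** *There is a subspace $L\subseteq\mathbb R^X$ of dimension at most $|X|/4$ such that, whenever $|C|\le k$,*
$$\operatorname{dist}(v_C,L)^2=O(\lambda/n)\qquad\text{and}\qquad\operatorname{dist}(v_C,L)^2=\tilde O(\lambda^z/n^2).$$

The random step is Rothvoss's Gaussian projection [Rot14].

> **Algorithm 1 (one round)**
> 1. Compute $\phi$, the importances and $X$. Take $L$ from Lemma 3.2.
> 2. Draw $g\sim N(0,16I)$ in $\mathbb R^X$.
> 3. Let $x$ be the point of $[-1,1]^X\cap L^\perp$ nearest to $g$.
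> 4. Return $w'_p=(1+x_p)w_p$ for $p\in X$, and $w'_p=w_p$ for $p\notin X$.

The map $g\mapsto x$ is odd and 1-Lipschitz. In particular, $\mathbb Ew'_p=w_p$.

**Lemma 3.3.** *With probability at least $9/10$, every $C$ with $|C|\le k$ satisfies $|F'(C)-F(C)|\le\eta(m)F(C)$, where*
$$\eta(m)=\tilde O\big(\min\{k^{(z-1)/2}/n,\ n^{-1/2}\}\big).$$

*Proof.* We have $F'(C)-F(C)=\phi\langle x,v_C\rangle$. If $\lambda>m^3$, then, as $x\perp L$,
$$|\langle x,v_C\rangle|\le\sqrt m\,\operatorname{dist}(v_C,L)=O(\sqrt{m\lambda})=O(\lambda/m).$$
The remaining center sets are handled by a union bound.

**Claim 3.4.** *The center sets with $\lambda\le m^3$ fall into $m^{O(k)}$ classes, within each of which $\|v_C-v_{C'}\|_1\le1/m$.*

For a fixed $v$, the function $g\mapsto\langle x,v\rangle$ has mean zero and is $\operatorname{dist}(v,L)$-Lipschitz. Apply Theorem 2.5 to one member of each class. With probability at least $9/10$, all these center sets satisfy
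$$|\langle x,v_C\rangle|=O(\sqrt{k\log m})\,\big(\operatorname{dist}(v_C,L)+1/m\big).$$
The two bounds of Lemma 3.2, together with $k\le\lambda$, show that this is at most $\eta(m)\lambda$. ∎

**Lemma 3.5.** *With probability at least $1/7$, the size of $w'$ is at most $15m/16$.*

*Proof.* Projection onto a polytope is piecewise affine. Almost everywhere, its divergence is the dimension $D$ of the smallest face containing $x$. Gaussian integration by parts gives
$$16\,\mathbb ED=\mathbb E\langle g,x\rangle\le\mathbb E\|g\|_1\le4|X|.$$
At least $|X|-\dim L-D$ coordinates of $x$ are $\pm1$, and this number has expectation at least $|X|/2$. By symmetry, the expected number equal to $-1$ is at least $|X|/4$. So with probability at least $1/7$, at least $|X|/8\ge m/16$ weights vanish. ∎

*Proof of Theorems 1.2 and 1.3.* Since $1/7>1/10$, some outcome satisfies both lemmas. Let
$$m^*=c\,\frac k\epsilon\,\min\{\sqrt k,1/\epsilon\}^{z-1}\log_2^{c}(k/\epsilon)$$
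for a large constant $c$. Apply such rounds, recomputing the importances each time, while $m>m^*$.

The sizes decrease geometrically, and $\eta(m)=O(\eta(m^*)(m^*/m)^{1/4})$ for $m\ge m^*$. So the relative errors sum to $O(\eta(m^*))$, which is at most $\epsilon/10$ when $c$ is large. The final weights form an $\epsilon$-coreset of size at most $m^*$. ∎

## 4 Constructing the subspace

### 4.1 Profiles on a cycle

For a function $h$ on the vertices of a graph, let $\operatorname{osc}h=\max h-\min h$. The *variation* of $h$ is the sum of its absolute changes along the edges.

A function $h$ on a cycle is *unimodal* if, for every $\theta$, no four cyclically ordered vertices have alternately $h<\theta$ and $h>\theta$. Such a function rises once and falls once. Indeed, if it had two peaks, then the lowest peak, its two adjacent valleys and another peak would violate the definition. In particular, its variation is $2\operatorname{osc}h$.

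**Lemma 4.1.** *Let $U$ be a finite family of rational-valued functions on a cycle. Suppose that $u-u'$ is unimodal and $\operatorname{osc}(u-u')\le D$ for all $u,u'\in U$. Let $y_0,\dots,y_K$ be rational-valued functions on the cycle whose variations sum to $\Lambda$.*

*Then, for every $\delta>0$, $U$ can be partitioned into $O(1+\Lambda D/\delta^2)$ classes such that, for $u,u'$ in one class, the numbers*
$$\min(y_i+u)-\min(y_i+u'),\qquad 0\le i\le K,$$
*lie in an interval of length $\delta$.*

*Proof.* We may assume that $\delta$ is rational and $\delta<D$.

*Smoothing.* Give each edge $e$ the length $\nu(e)$ equal to the sum of the absolute changes of the $y_i$ along $e$. Let $\nu(\cdot,\cdot)$ be the induced distance, and put
$$\tilde u(\sigma)=\min_{\sigma'}\big(u(\sigma')+\nu(\sigma,\sigma')\big).$$
Each $y_i$ and each $\tilde u$ is 1-Lipschitz for $\nu$, so $\min(y_i+\tilde u)=\min(y_i+u)$. Also $\operatorname{osc}(\tilde u-\tilde u')\le D$.

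The differences remain unimodal. Suppose $\tilde u-\tilde u'<\theta$ at $\sigma$, and follow a shortest arc to a minimizer $\sigma'$ in the definition of $\tilde u(\sigma)$. Along this arc $\tilde u$ falls at the maximum possible rate. So $\tilde u-\tilde u'<\theta$ on the whole arc, and $u(\sigma')-u'(\sigma')\le\tilde u(\sigma')-\tilde u'(\sigma')<\theta$. The symmetric statement holds for $>\theta$. Arcs of the two kinds are disjoint, so an alternation for $\tilde u-\tilde u'$ would give one for $u-u'$.

It now suffices to find classes within which $\operatorname{osc}(\tilde u-\tilde u')\le\delta$.

*Passing to sets.* Scale so that all function values and $r=\delta/6$ are integers. Replace each edge $e$ by a block of $2\nu(e)$ consecutive elements, obtaining $N=2\Lambda$ elements in all. Let $S_u$ contain the first $\nu(e)+t$ elements of this block, where $t$ is the increment of $\tilde u$ along $e$.

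Then $|S_u|=\Lambda$, and the distance between $S_u$ and $S_{u'}$ is $2\operatorname{osc}(\tilde u-\tilde u')$. These sets are chord separated, since $\tilde u-\tilde u'$ rises once and falls once. By Theorem 2.4 they lie in a chord separated family $\mathcal A$ that is maximum of dimension 3.

**Claim 4.2.**
*(a) At most $1+N(2H+1)$ members of $\mathcal A$ have a given size and lie within distance $H$ of a given set.*
*(b) If $1\le r\le N-3$, then every member of $\mathcal A$ has at least $r^3/6$ members within distance $3r$.*

*Comparing volumes.* Choose a maximal collection of sets $S_u$ with pairwise distances greater than $\delta$, and let $M$ be their number. Assigning each $S_u$ to a nearest chosen set gives $M$ classes of the required kind.

If $M\ge2$, then $N>6r$, so (b) applies. The balls of radius $3r$ around the chosen sets are disjoint. Their members have one of $6r+1$ sizes, and lie within distance $3D$ of any fixed $S_u$. Hence $Mr^3/6=O(rND)$, that is, $M=O(\Lambda D/\delta^2)$. ∎

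### 4.2 From partitions to subspaces

The partition in Lemma 4.1 depends on the functions $y_i$. The next lemma produces one subspace for all of them. It does not use planarity.

**Lemma 4.3.** *Let $1\le|Y|\le m$, and let $\mathcal F$ be a finite family of functions $f:Y\to[0,1]$ with associated numbers $\tau_f\ge1$. Suppose that for all $f_1,\dots,f_K\in\mathcal F$ and $\delta\in(0,1]$, the set $Y$ has a partition into at most $\sum_i\tau_{f_i}/\delta^2$ classes, on each of which every $f_i$ varies by at most $\delta$.*

*Then for every $\beta\in(0,1]$ there is a subspace $L$ of dimension at most $\beta|Y|$ with $\operatorname{dist}(f,L)^2=\tilde O(\tau_f/\beta)$ for all $f\in\mathcal F$.*

*Proof.* Functions with $\tau_f>m$ satisfy the conclusion for every $L$. Split the others into $O(\log m)$ groups by the dyadic range of $\tau_f$, and divide $\beta$ among the groups. We may thus assume that all $\tau_f$ equal $\tau$.

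Fix a distribution on $\mathcal F$ and draw $f,f_1,f_2,\dots$ independently from it. Put $b=\lfloor\log_2m\rfloor+1$. For $p\ne q$ define the metric
$$d_K(p,q)=\max\Big\{1/m,\ \max_{i\le K}|f_i(p)-f_i(q)|\Big\}.$$
Call $\{p,q\}$ *bad* if $|f(p)-f(q)|>4b\,d_K(p,q)$.

*Step 1: a largest matching of bad pairs has expected size $\tilde O(|Y|/K)$.* Take any $K+1$ functions. For each $i$, take a largest matching of pairs that are bad for $f_i$ relative to the other $K$ functions, and give its edges color $i$. By symmetry, it suffices to show that there are $O(|Y|\log^2m)$ edges in total.

Group the edges by the dyadic interval $[\theta,2\theta)$ containing the change of the function of their own color. There are $O(\log m)$ groups. Along an edge of color $i$ in such a group, $f_i$ changes by at least $\theta$, and every other function by less than $\theta/2b$.

Suppose a group has at least $2b|Y|$ edges. Then it has a subgraph of minimum degree at least $2b$. From a fixed vertex of this subgraph, consider the walks of $b$ edges with distinct colors. Each color is a matching, so these walks use at least
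$$2b(2b-1)\cdots(b+1)/b!\ \ge\ 2^b$$
different sets of colors. Over such a walk, $f_i$ changes by more than $\theta/2$ if color $i$ is used, and by less than $\theta/2$ otherwise. So different color sets lead to different endpoints. This contradicts $2^b>m$.

*Step 2: a subspace that is good on average.* Delete the endpoints of a largest matching of bad pairs. On the remaining points, $f$ is $4b$-Lipschitz for $d_K$. Extend this restriction to a $4b$-Lipschitz function $f^K:Y\to[0,1]$.

For $K=1,2,4,\dots,2^b$, put $h_K=f^K-f^{K/2}$, where $f^{1/2}=0$. Then $h_K$ is $8b$-Lipschitz for $d_K$. By Step 1, its support has expected size $\tilde O(|Y|/K)$.

Let $J=\beta|Y|/(2b+2)$ and $\delta_K=\sqrt{\tau K/J}\ge1/m$. If $\delta_K\le1$, partition $Y$ into at most $J$ classes of $d_K$-diameter at most $\delta_K$. On each class, approximate $h_K$ by its value of least modulus there. If $\delta_K>1$, approximate $h_K$ by zero.

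In both cases the error is at most $8b\delta_K$ at each point, and it vanishes outside the support of $h_K$. Its expected squared norm is therefore
$$\tilde O(\delta_K^2|Y|/K)=\tilde O(\tau/\beta).$$
The remainder $f-\sum_Kh_K=f-f^{2^b}$ has expected squared norm $\tilde O(1)$.

The indicators of all the classes span a subspace of dimension at most $\beta|Y|/2$ that does not depend on $f$. So for some choice of $f_1,f_2,\dots$, the orthogonal projection $\Pi$ onto this subspace satisfies $\mathbb E_f\,f^\top(I-\Pi)f=\tilde O(\tau/\beta)$.

*Step 3: a subspace that is good for every function.* The distribution was arbitrary. By the minimax theorem, there is a matrix $0\preceq M\preceq I$ of trace at most $\beta|Y|/2$ with $f^\top(I-M)f=\tilde O(\tau/\beta)$ for all $f\in\mathcal F$. Let $L$ be spanned by its eigenvectors of eigenvalue greater than $1/2$. Then $\dim L\le\beta|Y|$ and $\operatorname{dist}(f,L)^2\le2f^\top(I-M)f$. ∎

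### 4.3 Points in a single ball

Given a vertex $a$, define the *detour* of $p$ through $a$ by
$$\Delta_C(p)=d(p,a)+d(a,C)-d(p,C)\in[0,\,2d(p,a)].$$

**Lemma 4.4.** *Let $W$ be a union of at most 24 geodesics avoiding $a$, and let $\Omega$ be the component of $G-W$ containing $a$. Let $\ell>0$ be rational, and let $Q\subseteq\Omega\cap B(a,\ell)$ have at most $m$ points.*

*There is a subspace $L_Q\subseteq\mathbb R^Q$ of dimension at most $|Q|/16$ such that, for every nonempty $C\subseteq V$,*
$$\operatorname{dist}(\Delta_C/\ell,L_Q)^2+\operatorname{dist}(\Delta_C^2/\ell^2,L_Q)^2=\tilde O\big(1+j+d(a,C)/\ell\big),$$
*where $j$ is the number of centers in $\Omega$ that serve a point of $Q$.*

*Proof.* Scale so that $\ell=1$.

*A hierarchy.* We build a tree whose nodes $N$ are triples $(Q_N,V_N,Z_N)$ with the following properties:

- $Z_N$ is a union of $O(\log m)$ geodesics starting at $a$;
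- $V_N$ is disjoint from $Z_N$, and every edge leaving $V_N$ ends in $Z_N$;
- $Q_N\subseteq V_N\cup Z_N$.

The root is $(Q,V\setminus\{a\},\{a\})$. If $V_N\neq\emptyset$, apply Theorem 2.2 to the shortest-path tree from $a$, with unit weights on $Q_N$. Add the three paths to $Z_N$ to obtain $Z'$. By repeatedly merging the two lightest, gather the components of $G[V_N\setminus Z']$ into at most three groups $V'$, each containing at most half of $Q_N$. The children are $(Q_N\cap Z',\emptyset,Z')$ and the triples $(Q_N\cap V',V',Z')$. Children without points are discarded.

The depth is $O(\log m)$. Call $N$ *clear* for $C$ if $V_N$ contains none of the $j$ centers. All leaves are clear. There are $O(1+j\log m)$ topmost clear nodes. Their sets $Q_N$ partition $Q$, and their sets $V_N$ are disjoint.

*The boundary of a node.* Fix $N$. Each geodesic of $W$ meets $V_N$ in $O(\log m)$ subpaths; let $W_N$ be the union of all of these. Let $Z$ consist of $Z_N$, $W_N$, and a geodesic from $a$ to each of these subpaths. Then $Z$ is a connected union of $O(\log m)$ geodesics.

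If $N$ is clear for $C$, the geodesic from any $p\in Q_N$ to its center meets $Z$. Indeed, if it avoids $Z_N$, then it stays in $V_N$. Its center then lies outside $\Omega$, so it meets $W_N$.

Cut the plane open along a spanning tree of $Z$. This gives a plane graph, with metric $d'$, in which a new face is bounded by the Euler tour of that tree. (The tour is a single position if $Z=\{a\}$.) Each position $\sigma$ on the tour is a copy of a vertex of $Z$. For a point of $Q_N$ on $Z$, use any one of its copies. Define
$$u_p(\sigma)=d'(p,\sigma)-d(a,\sigma),\qquad y_C(\sigma)=\min\{2,\ d(a,\sigma)+d(\sigma,C)-d(a,C)\}.$$
If $N$ is clear for $C$, and also if $C=\{a\}$, then
$$\min(y_C+u_p)=d(p,C)-d(a,C).$$
Without the cap at 2, this follows from the triangle inequality and from the first visit to $Z$ of the geodesic from $p$ to its center. The cap changes nothing, because $u_p\ge-1$ and the right side is at most 1. Consequently
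$$\Delta_C(p)=\min(y_{\{a\}}+u_p)-\min(y_C+u_p).\tag{1}$$

*The hypotheses of Lemma 4.1.* First, $u_p-u_q$ is unimodal. The inequality $d'(p,\cdot)-d'(q,\cdot)<\theta$ persists along shortest paths toward $p$, and the reverse strict inequality persists along shortest paths toward $q$. An alternation would thus give two disjoint paths joining interleaved pairs on one face, which is impossible.

Second, any two of the geodesics forming $Z$ meet in a subpath, so the tour splits into $\tilde O(1)$ arcs that are copies of geodesics. Follow the geodesic from $p$ toward $a$ until it first meets the tour, and group the points by the arc reached. The positions reached are within distance 1 of $a$ in $G$, so two on the same arc are within distance 2 along it. Hence $d'(p,q)\le4$ and $\operatorname{osc}(u_p-u_q)\le8$ within each group.

Third, regard $y_C$ as a function on $V$. It is nondecreasing along a geodesic starting at $a$, so its variation there is at most 2. It is also 2-Lipschitz, and it equals 2 outside $B(a,d(a,C)+2)$. So its variation on any geodesic is $O(1+d(a,C))$. Let $t_N(C)$ be its variation on $W_N$. Then the variation of $y_C$ on the tour is $\tilde O(1+t_N(C))$, and that of $y_{\{a\}}$ is $\tilde O(1)$.

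*The subspace.* Given any center sets for which $N$ is clear, apply Lemma 4.1 in each group to their functions $y_C$, with $y_0=y_{\{a\}}$. By (1), the functions $\Delta_C/2$ and $\Delta_C^2/4$ on $Q_N$, over all such $C$, satisfy the hypothesis of Lemma 4.3 with $\tau=\tilde O(1+t_N(C))$.

Apply that lemma at every node, with $\beta$ equal to $1/16$ divided by the number of levels. Extend the resulting vectors by zero, and let $L_Q$ be their span. For a given $C$, add the squared errors over the topmost clear nodes. The sets $W_N$ of these nodes are disjoint, so $\sum_Nt_N(C)=O(1+d(a,C))$. This gives the stated bound. ∎

### 4.4 Proof of Lemma 3.2

We need three auxiliary facts, which are proved in Section 6. The first replaces the points by a few *anchors*.

**Claim 4.5.** *There is a set $A\subseteq P$ of at most $256k$ anchors such that every $p\in P$ has an anchor $a$ with $\rho(a)\le\rho(p)$ and $d(p,a)\le4\rho(p)$. Moreover, $\sum_{a\in A}(d(a,C)/\rho(a))^z=O(\lambda)$ whenever $|C|\le k$.*

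The second ensures that a center is counted by only a few balls of the same radius.

**Claim 4.6.** *Given at most $m$ sites in $G$, we can choose for each site $a$ a union $W_a$ of at most 24 geodesics, disjoint from $\operatorname{Vor}(a)$, with the following property. If $\Omega_a$ is the component of $G-W_a$ containing $a$, then every vertex lies in $O(\log m)$ of the sets $\Omega_a$.*

The third controls the sum over all radii.

**Claim 4.7.** *Let $S$ be a finite metric space and $M\ge2$. For each integer $i$, let $Y_i\subseteq S$ have pairwise distances at least $2^i/M$. Suppose each $y\in Y_i$ has a partner in $S$ at a distance in $[2^i/M,\,2^iM]$. Then $\sum_i|Y_i|=O(|S|\log M)$.*

**Cells.** For each integer $i$, let $X_i=\{p\in X:2^{i-1}<\rho(p)\le2^i\}$. Let $A_i$ be a maximal subset of $\{a\in A:\rho(a)\le2^i\}$ with pairwise distances at least $2^i$. The Voronoi cells of $A_i$ divide $X_i$ into nonempty sets $Q$, which we call *cells of level $i$*.

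A cell with site $a$ lies in $B(a,\ell)$, where $\ell=5\cdot2^i$. Its points satisfy
$$s_p\le w_p\ell^z/\phi\le100\,s_p=O(1/n).\tag{2}$$
Apply Claim 4.6 to each $A_i$, and then obtain $L_Q$ from Lemma 4.4 for each cell.

**The subspace.** Write $r_p$ for the distance from $p$ to the site of its cell. Let $L$ be spanned by two kinds of vectors.

- For each anchor $a$ and $h\in\{0,1,2\}$, take $(w_pr_p^h)$, supported on the union of the cells with site $a$.
- For each cell $Q$ and $\xi\in L_Q$, take $(w_p\xi_p)$ and $(w_pr_p\xi_p)$, supported on $Q$.

Then $\dim L\le768k+|X|/8\le|X|/4$.

Fix $C$. For a cell $Q$ with site $a$, let $R_Q=d(a,C)/\ell$, and let $E_Q$ be the left side of the bound in Lemma 4.4. A site $a$ occurs only at levels with $2^i\ge\rho(a)$. Summing a geometric series and using Claim 4.5 gives
$$\sum_QR_Q^z=O(\lambda).\tag{3}$$

Expand $d(p,C)^z=(d(a,C)+r_p-\Delta_C(p))^z$. The term $(d(a,C)+r_p)^z$ is represented exactly by vectors of the first kind. What remains is $-\Delta_C$ for $z=1$, and $-2d(a,C)\Delta_C-2r_p\Delta_C+\Delta_C^2$ for $z=2$.

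**The first bound.** Approximate the remainder by zero. By (2),
$$\operatorname{dist}(v_C,L)^2=O(1/n)\sum_Q\sum_{p\in Q}s_p(1+R_Q)^{2z-2}.$$
Now $2z-2\le z$ and $R_Q\le1+d(p,C)/\ell$. So each summand is $O(s_p+f_p(C)/\phi)$, and the total is $O(\lambda/n)$.

**The second bound.** Approximate the remainder by vectors of the second kind. By (2) and (3),
$$\operatorname{dist}(v_C,L)^2=O(n^{-2})\sum_Q(1+R_Q)^{2z-2}E_Q=O(\lambda^{z-1}/n^2)\sum_QE_Q .$$
It remains to show that $\sum_QE_Q=\tilde O(\lambda)$.

At level $i$, let $C_i$ be a maximal subset of $C$ with pairwise distances at least $\ell/m$. Replacing $C$ by $C_i$ changes each detour by at most $\ell/m$. Over all cells, this affects $\sum_QE_Q$ by at most a factor 2 and an additive $O(1)$. There are three kinds of cells.

1. If $R_Q>m$, then $E_Q=O(|Q|)=O(R_Q^z)$. By (3), these cells contribute $O(\lambda)$.
2. Suppose every center of $C_i$ serving a point of $Q$ lies within $\ell/m$ of the site. Then $\Delta_{C_i}\le2\ell/m$ on $Q$. These cells contribute $O(1)$.
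3. Call the other cells *busy*. Lemma 4.4, applied to $C_i$, bounds the contribution of a busy cell by $\tilde O(1+j_Q+R_Q)$. Here $j_Q$ counts the centers of $C_i$ in $\Omega_a$ that serve a point of $Q$.

The centers serving a busy cell lie within $4m\ell$ of its site, and one of them, say $c^*$, is farther than $\ell/m$ from it. In the sense of Claim 4.7, with $M=40m$, the site and $c^*$ are partners of each other. Every other serving center has $c^*$ as a partner.

Apply Claim 4.7 in $S=A\cup C$, once to the sites of busy cells and once to the centers serving them. There are $O(k\log m)$ busy cells, and $O(k\log m)$ pairs $(c,i)$ such that $c\in C_i$ serves a busy cell of level $i$. By Claim 4.6, $\sum_Qj_Q=O(k\log^2m)$. Since $R_Q\le1+R_Q^z$, the busy cells contribute $\tilde O(\lambda)$. ∎

## 5 Matching lower bounds on trees

For $z=1$ the following bound is known [BBH+20]; we include it because the proof is the same. For $z=2$ we balance the number of attacked clusters against the distance of the centers, as in the Euclidean lower bound of [HLW24].

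**Theorem 5.1.** *For all $k\ge1$ and $\epsilon\in(0,1/2)$, there is a point set in a weighted tree for which every $\epsilon$-coreset has size $\Omega\big((k/\epsilon)\min\{\sqrt k,1/\epsilon\}^{z-1}\big)$.*

*Proof.* A coreset of $k+1$ distinct points must keep all of them. So we may assume $\epsilon\le\gamma:=1/300$.

Let $N=\lceil k/2\rceil$. Put $j=1$ if $z=1$, and $j=\min\{N,\lfloor\gamma/\epsilon\rfloor^2\}$ if $z=2$. Put $R=j^{1/z}$ and $h=\lceil2\gamma R^{z-1}/\epsilon\rceil$. Then
$$2j\le h\le3\gamma R^{z-1}/\epsilon .$$
Take $N$ stars, each with $h$ spokes of length 1, and join their hubs into a tree by very long edges. The spoke ends are the points, each of weight 1. Attach to each point a pendant vertex at distance $R$.

Suppose a coreset has size at most $Nh/4$. Then at least $N/2$ stars have lost at least half of their points. Select $t=\lceil N/2j\rceil$ of these stars, so that $N/2\le tj\le N$. Let $T$ be their total coreset weight. Consider three center sets, each of size at most $2N-1\le k$.

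- $C_0$ consists of all hubs.
- $C_1$ replaces each selected hub by the pendant vertices of $j$ discarded points of its star.
- $C_2$ replaces each selected hub by the pendant vertices of the $j$ heaviest points of its star under the coreset weights.

We have $F(C_0)=Nh$ and $F(C_1)=F(C_2)\le Nh+th(3R)^z\le10Nh$. Put $\kappa=(R+2)^z-1\ge j$. Then
$$F(C_1)-F(C_0)\ge th\kappa/2,\qquad F'(C_1)-F'(C_0)=T\kappa .$$
Hence $T\ge th/2-11\epsilon Nh/j\ge th/4$. It follows that
$$F'(C_1)-F'(C_2)\ge\frac jh\,T\,\big((R+2)^z-R^z\big)\ge\frac{NR^{z-1}}4 .$$
The coreset property bounds the same difference by $20\epsilon Nh\le NR^{z-1}/5$, a contradiction. So the size exceeds $Nh/4$, which is the claimed bound. ∎

## Conclusion

Up to polylogarithmic factors, the optimal coreset size in planar graphs is $k/\epsilon$ for $k$-median and $\min\{k^{3/2}/\epsilon,\,k/\epsilon^2\}$ for $k$-means. Importances decide which weights may change, and planarity supplies a subspace that keeps the resulting errors small. It remains open whether these coresets can be built in polynomial time, and whether the same bounds hold for every class of graphs excluding a fixed minor.

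## 6 Missing proofs

### 6.1 Proof of Claim 3.4

We first recall the argument of [CEV07] that the vertices of a planar graph cannot realize all 32 membership patterns in five balls $B(p_i,r_i)$. Suppose they do. Assign each vertex $v$ to the least index $i$ minimizing $d(v,p_i)-r_i$.

Class $i$ is nonempty, since some vertex lies only in ball $i$. It is connected, since it contains the geodesic from each of its members to $p_i$. Now take a vertex lying in exactly the balls $i$ and $j$. Its geodesics to $p_i$ and $p_j$ stay within classes $i$ and $j$, so these classes are adjacent. This gives a $K_5$ minor, a contradiction.

Consider the balls $\{c:w_p\,d(p,c)^z/\phi\le t/m^2\}$ for $p\in X$ and integers $0\le t\le m^5$. By Sauer's lemma, the vertices have $m^{O(1)}$ membership patterns in these balls. Classify a center set by the set of patterns of its centers. This gives $m^{O(k)}$ classes. When $\lambda\le m^3$, each coordinate of $v_C$ is at most $m^3$, so the class determines it to within $1/m^2$. ∎

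### 6.2 Proof of Claim 4.2

(a) Consider only the members being counted. Call $(i,S)$ a *branching* if two of them intersect $[i]$ in $S$ and differ on element $i+1$. The number of members is at most one more than the number of branchings.

Suppose $(i,S)$ and $(i,S')$ are distinct branchings with $|S|=|S'|$. Choose $a\in S\setminus S'$ and $b\in S'\setminus S$; by symmetry, assume $a<b$. Extend $S$ to a member $T$ containing $i+1$, and extend $S'$ to a member $T'$ omitting it. Since $|T|=|T'|$, some $e>i+1$ lies in $T'\setminus T$. Then $a<b<i+1<e$ violates chord separation.

So a branching is determined by $i$ and $|S|$. There are $N$ choices of $i$, and for each at most $2H+1$ choices of $|S|$.

(b) We prove the following by induction on $q$. In a maximum family of dimension $q$ on at least $r+q$ elements, each member $S$ has at least $r^q/q!$ members within distance $qr$. The case $q=0$ is trivial.

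Label each edge of the family's graph by the element it changes. The edges within distance $r$ of $S$ carry at least $r$ labels. Indeed, if the whole family is within this distance, then every label occurs by Theorem 2.3. Otherwise, follow a path from $S$ until it first reaches distance $r$.

For each such label $x$, apply the induction hypothesis in the family of dimension $q-1$ given by Theorem 2.3. This yields at least $r^{q-1}/(q-1)!$ edges labeled $x$ with both ends within distance $qr$ of $S$. That ball therefore spans at least $r^q/(q-1)!$ edges. By the edge bound of Theorem 2.3, it has at least $r^q/q!$ members. ∎

### 6.3 Proof of Claim 4.5

As in [MP03], scan the points in order of increasing $\rho$. Select $p$ unless an anchor already selected lies within $4\rho(p)$. Then every point has an anchor of the required kind, and the balls $B(a,\rho(a))$ are disjoint.

Each point $q$ in such a ball has $\rho(q)\ge\rho(a)/2$. Otherwise the anchor of $q$ would have been selected before $a$, and would lie within $3\rho(a)$ of $a$. So each ball has total importance at least $2^{-z}$, and $|A|\le256k$.

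If $d(a,C)\ge2\rho(a)$, the ball of $a$ costs at least $2^{-z}\phi\,(d(a,C)/\rho(a))^z$. Such anchors contribute at most $4\lambda$ to the sum. The others contribute at most $4|A|=O(\lambda)$. ∎

### 6.4 Proof of Claim 4.6

We remove sites in stages, as in Kirkpatrick's hierarchy [Kir83]. If at most two sites remain, take $W_a=\emptyset$ for them.

Otherwise let $s\ge3$ sites remain, and form their Voronoi cells. These contain the original cells of the same sites. Contract the shortest-path tree of each cell and delete loops. In the resulting plane multigraph, a *bundle* is a maximal sequence of parallel edges in which consecutive edges bound a face of length two. Keeping one edge per bundle leaves no such face. By Euler's formula there are at most $3s-6$ bundles, so at least half of the sites are incident to at most 12 of them.

Consider a bundle between $a$ and $a'$. Its two extreme edges, together with the tree paths joining their ends, enclose an open region of the original embedding. This is the side that contracts to the faces between the edges of the bundle; it is empty for a bundle of one edge. Regions of different bundles are disjoint.

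For a site $a$ with at most 12 bundles, let $W_a$ be the union, over its bundles, of these tree paths on the side of $a'$. Each tree path consists of at most two geodesics, and all of them avoid $\operatorname{Vor}(a)$.

An edge leaving $\operatorname{Vor}(a)$ ends in $W_a$ or in the region of a bundle at $a$. A path can leave such a region only through $W_a$ or $\operatorname{Vor}(a)$. So $\Omega_a$ lies in the union of $\operatorname{Vor}(a)$ and these regions. Each vertex therefore belongs to at most three of the sets $\Omega_a$ defined in this stage.

Remove the sites just handled and continue. There are $O(\log m)$ stages. ∎

### 6.5 Proof of Claim 4.7

Order $S$ by farthest-first traversal. Let $r(y)$ be the distance from $y$ to the earlier points, with $r=\infty$ for the first point. For every $t>0$, the points with $r>t$ are more than $t$ apart, and every point of $S$ is within $t$ of one of them.

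Fix $i$ and put $\alpha=2^i/M$. For each $y\in S$, choose $y'$ within $\alpha/3$ of $y$ with $r(y')>\alpha/3$. The map $y\mapsto y'$ is injective on $Y_i$.

Let $y\in Y_i$. If $r(y')\le4M^2\alpha$, charge $y$ to $y'$. Otherwise let $x$ be the partner of $y$. Then $x'\ne y'$ and $d(x',y')\le2M^2\alpha$. So $x'$ comes after $y'$ in the order, and $r(x')\le2M^2\alpha$. Charge $y$ to $x'$. The points $y'$ in this second case are more than $4M^2\alpha$ apart, so no $x'$ is charged twice in this way.

Thus a point is charged at most twice for each $i$, and only when its value of $r$ lies in $(\alpha/3,\,4M^2\alpha]$. This happens for $O(\log M)$ values of $i$. ∎
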